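\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\lfrak}{\mathfrak{l}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
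\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\SU}{SU}

\title{On unitary Shimura varieties containing no Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus of a complex curve whose Jacobian carries an action of a given CM order is bounded linearly in the smaller part of the signature. Hence the unitary Shimura varieties attached to that order are disjoint from the open Torelli locus once their signature is sufficiently unbalanced. This establishes an asymptotic form of a conjecture of Chen, Lu and Zuo, with a threshold depending on the order; the conjecture as originally stated is shown to fail. We also obtain a bound of Ekedahl-Serre type with no restriction on fields of definition, and a bound for the multiplicity of a non-real eigenvalue of an arbitrary endomorphism of a Jacobian.
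\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about Shimura subvarieties of $\Acal_g$ which do not meet the open Torelli locus $\Tcal_g^\circ$. Ekedahl and Serre \cite{ES} asked whether curves whose Jacobians are isogenous to products of elliptic curves have bounded genus. Chen, Lu and Zuo \cite[Question 2.3]{CLZ} extended this to the question of when a weakly special subvariety, or its Hecke orbit, has finite or empty intersection with $\Tcal_g^\circ$.

The known results in positive dimension rest on families of curves. Many classes of Shimura subvarieties are not generically contained in the Torelli locus, cf. \cite{Hain,CLZ16}, and a proof of the Coleman-Oort conjecture for $g\geq1000$ is given in the recent preprint \cite{JChen}. For subvarieties with group $\prod_i\SU(p_i,q_i)$, where $p_i+q_i=n$, all $q_i<n/12$ and some $q_i\geq2$, Xiao's slope inequality leads to the finiteness of the intersection with $\Tcal_g^\circ$, cf. \cite[Theorem 3.3]{CLZ} and, for ball quotients, \cite{CLTZ}. Such arguments cannot exclude isolated points. Chen, Lu and Zuo conjectured that there are none \cite[Conjecture 3.4]{CLZ}.

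We give a method which excludes them. The paper is arranged as follows.

Section \ref{sec-questions} formulates the main inequality and draws its consequences. Let $O$ be an order in a CM field of degree $2r$, stable under complex conjugation. An action of $O$ on a polarized abelian variety is always required to carry complex conjugation to the Rosati involution.

\begin{theorem}\label{thm-empty}
There is a constant $\epsilon=\epsilon(O)>0$ with the following property. Let $g=rn$, and let $M\subset\Acal_g$ be the locus of principally polarized abelian varieties with an action of $O$ of signatures $(p_i,q_i)$, $i=1,\dots,r$, where $p_i+q_i=n$. Assume that
\begin{itemize}
\item $q_i\leq\epsilon n$ for all $i$;
\item $n\geq1/\epsilon$.
\end{itemize}
Then $M\cap\Tcal_g^\circ$ is empty.
\end{theorem}

The components of $M$ are unitary Shimura varieties of dimension $\sum p_iq_i$, which may be of order $g^2$. The theorem comes from an inequality for the \emph{defect} $q$ of an action. This is $\sum_i\min(p_i,q_i)$ in the situation above; see Definition \ref{def-defect} for the general case.

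\begin{theorem}\label{thm-main}
Let $O$ be an order, stable under complex conjugation, in a product of CM fields and totally real fields. There is an effective constant $c(O)$ such that
$$g\leq c(O)\,(q+1)$$
whenever $O$ acts with defect $q$ on the Jacobian of a smooth projective complex curve of genus $g\geq2$.
\end{theorem}

For actions induced by automorphisms of the curve, the signature is governed by the Chevalley-Weil formula. Here the action need not come from automorphisms. The linear growth in $q$ cannot be improved: for $y^3=f(x)$, with $f$ separable of degree divisible by $3$, one has $g=3q+1$.

Theorem \ref{thm-main} also gives a statement of Ekedahl-Serre type.

\begin{theorem}\label{thm-es}
Fix pairwise non-isogenous simple CM abelian varieties $A_1,\dots,A_r$ over $\Cbb$ and an integer $m\geq1$. There is a constant $c$ such that $g\leq c\,(\dim A'+1)$ for every smooth projective complex curve $C$ of genus $g$ admitting an isogeny
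$$\Jac(C)\longrightarrow A_1^{n_1}\times\cdots\times A_r^{n_r}\times A'$$
with kernel killed by $m$, where $A'$ is any abelian variety with $\Hom(A_i,A')=0$ for all $i$.
\end{theorem}

In comparison with \cite[Theorem 1.3 and \S4.2]{CLZ}, the field of definition of $C$ is arbitrary, only the exponent of the isogeny is bounded, and a factor $A'$ without complex multiplication is allowed.

Section \ref{sec-reduction} studies the stable reduction at a prime $\ell$ whose Frobenius is complex conjugation, with $\ell$ large in terms of $O$ alone. When $q/g$ is small, we show that the special fiber has many components on which an automorphism of the $\ell$-divisible group, coming from $O\otimes\Zbb_\ell$, acts in one and the same way.

Section \ref{sec-smoothing} shows that this automorphism cannot lift to any smoothing of such a curve, however ramified the base may be. This proves Theorem \ref{thm-main}. A variant applies to a single endomorphism, with no condition on its minimal polynomial or on its Rosati adjoint.

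\begin{theorem}\label{thm-endo}
There is an absolute constant $c_0$ with the following property. Let $C$ be a smooth projective complex curve of genus $g\geq2$. Let $\alpha\in\End(\Jac(C))$ have operator norm at most $\rho$ on $V=H^0(C,\Omega^1_C)$ for the Hodge inner product, where $\rho\geq2$. Then for every $\lambda\in\Cbb\setminus\Rbb$,
$$g\leq\rho^{c_0}\big(1+\rank(\alpha-\lambda\mid V)\big).$$
\end{theorem}

The idea of bounding the genus by forcing singular reduction goes back to Kukulies \cite{Kuk} and is also used in \cite{CLZ}. We replace their point counts by the inequality of Ekedahl and Re \cite{Ek,Re}, which does not involve the residue field. Lemma \ref{lem-commute} is in the spirit of the argument of Goren and Lauter \cite{GL} on small elements of quaternion orders. The bound on the valency of a component by the zeros of a differential with one double pole, used in Section \ref{sec-smoothing}, appears for complex Shimura curves in \cite[Lemma 3.2]{JChen}.

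\begin{remark}
The question of Ekedahl and Serre is not settled here. We do not reach the threshold $1/12$, and since $\epsilon$ depends on the order, we do not treat a whole Hecke orbit at once. On the other hand, \cite[Conjecture 3.4]{CLZ} does need some restriction, see Example \ref{ex-fermat}.
\end{remark}

\section{Emptiness questions of Coleman-Oort type}\label{sec-questions}

Let $L$ be a product of CM fields and totally real fields, and let $O\subset L$ be an order stable under complex conjugation. An action of $O$ on $J=\Jac(C)$ is a unital ring homomorphism $O\to\End(J)$, not necessarily injective, which carries $x\mapsto\bar x$ to the Rosati involution $\dagger$. It gives a decomposition
$$H^0(C,\Omega_C^1)=\bigoplus_{\sigma:L\to\Cbb}V_\sigma .$$

\begin{definition}\label{def-defect}
Choose in each conjugate pair of non-real homomorphisms $\sigma$ one with $\dim V_\sigma\geq\dim V_{\bar\sigma}$, and let $\Phi$ be the set of chosen homomorphisms. The \emph{defect} of the action is
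$$q=g-\sum_{\sigma\in\Phi}\dim V_\sigma .$$
\end{definition}

If $L$ has no CM factor, then $q=g$ and Theorem \ref{thm-main} is trivial. Otherwise the compositum $E\subset\Cbb$ of all the fields $\sigma(L)$ is a CM field, Galois over $\Qbb$. Fix a $\Zbb$-basis $x_1,\dots,x_d$ of $O$, and put
$$\Delta=|\mathrm{disc}(O)|,\qquad N=\sum_j\max_\sigma|\sigma(x_j)|^2 .$$
By Chebotarev's theorem, Theorem \ref{thm-main} follows from the next statement.

\begin{theorem}\label{thm-effective}
Let $\ell>\max\{3,\Delta^{[E:\Qbb]}\}$ be a prime, unramified in $E$, whose Frobenius is complex conjugation. If $O$ acts with defect $q$ on the Jacobian of a smooth projective complex curve of genus $g\geq2$, then
$$g\leq\ell^2+71N\ell^6q .$$
\end{theorem}

We first deduce the two applications.

\begin{proposition}
Theorems \ref{thm-empty} and \ref{thm-es} follow from Theorem \ref{thm-main}.
\end{proposition}

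\begin{proof}
For Theorem \ref{thm-empty}, we may assume $c(O)\geq1$, and we take $\epsilon=1/(3c(O))$. A Jacobian in $M$ would have $q\leq\epsilon g$ and $1\leq\epsilon g$. Then $g\leq c(O)(q+1)\leq 2g/3$, which is impossible.

For Theorem \ref{thm-es}, choose orders $O_i\subset\End(A_i)$ stable under conjugation in the CM fields $L_i=\End(A_i)\otimes\Qbb$. Let $L=L_1\times\cdots\times L_r\times\Qbb$ act factor by factor on the target of the isogeny. As the kernel is killed by $m$, the order
$$O=\Zbb\cdot 1+m\,(O_1\times\cdots\times O_r\times0)$$
acts on $\Jac(C)$. Its image is central in $\End(\Jac(C))\otimes\Qbb$, and a positive involution induces complex conjugation on the center. Each $L_i$ acts on the differentials of $A_i^{n_i}$ through a CM type, so the defect is $\dim A'$.
\end{proof}

The subvarieties in \cite[Theorem 3.3 and Conjecture 3.4]{CLZ} are allowed to have a constant isogeny factor. In that generality the conjecture fails.

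\begin{example}\label{ex-fermat}
The Fermat curve of degree $12$ has genus $55$. Its Jacobian $J$ is isogenous to a product of abelian varieties with CM by $\Qbb(\zeta_3)$, $\Qbb(i)$ or $\Qbb(\zeta_{12})$, cf. \cite{KR}. Every CM type of the last field is induced from one of the first two. So $J$ is isogenous to $E_1^n\times E_2^{55-n}$, where $E_1,E_2$ are non-isogenous CM elliptic curves and $n\geq28$.

Up to isogeny, split the first factor into $n$ mutually orthogonal elliptic curves. Let the CM field of $E_1$ act in the given way on $n-2$ of them, and through complex conjugation on the other two. Deforming this factor with its action, while keeping $E_2^{55-n}$ fixed, gives a Shimura subvariety of $\Acal_{55}$ through $J$. Its derived group is a form of $\SU(n-2,2)$, and $2/n<1/12$.
\end{example}

\section{Reduction at an inert prime}\label{sec-reduction}

We keep the hypotheses of Theorem \ref{thm-effective}. The curve and the action extend over a finitely generated $\bar\Qbb$-subalgebra of $\Cbb$, and the dimensions of the $V_\sigma$ are constant in this family. After specializing, we may assume that everything is defined over a number field containing $E$.

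Put $k=\bar\Fbb_\ell$ and $W=W(k)$, and choose a place above $\ell$. It gives an embedding $O_E\to W$ and a prime $\lfrak$ of $O_E$ of norm $\ell^2$. Let $R$ be the ring of integers of a finite extension of $W[1/\ell]$ over which $C$ has a stable model $\Xcal$ and all endomorphisms of $J$ are defined.

\subsection{The special fiber}\label{subsec-fiber}
Let $X$ be the special fiber, $\Gamma$ its dual graph, and $b$ the first Betti number of $\Gamma$. For a vertex $v$, let $C_v$ be the normalization of the corresponding component, $g_v$ its genus and $J_v$ its Jacobian. Thus $g=b+\sum g_v$.

The semi-abelian scheme $\Pic^0(\Xcal/R)$ is the identity component of the N\'eron model of $J$. Its special fiber is an extension of $B=\prod_vJ_v$ by a torus of dimension $b$. We get a ring homomorphism $\End(J)\to\End(B)$, which respects the Rosati involutions when $B$ has the product polarization. See \cite[Chapter 9]{BLR} and \cite[Chapter III, \S8]{FC} for these facts.

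Let $\pi_v\in\End(B)$ be the projector onto $J_v$, and write
$$H=H^1_{\mathrm{dR}}(B)=\bigoplus_vH_v,\qquad \Omega=H^0(B,\Omega^1_B)=\bigoplus_v\Omega_v ,$$
with $H_v=H^1_{\mathrm{dR}}(C_v)$ and $\Omega_v=H^0(C_v,\Omega^1_{C_v})$. The cup products give a perfect pairing $\langle\ ,\ \rangle$ on $H$. For this pairing $\dagger$ is the adjoint, and $\Omega_v$ is Lagrangian in $H_v$.

The involution $x\otimes z\mapsto x^\dagger\otimes\bar z$ is positive, so it makes $\End(B)\otimes\Cbb$ a finite-dimensional $C^*$-algebra. We write $\|\cdot\|$ for its norm and $\Tr$ for the trace on first cohomology. The $\pi_v$ are self-adjoint projectors with $\Tr\pi_v=2g_v$.

The Cartier operator $\Car$ on $\Omega$ is $\ell^{-1}$-linear and commutes with $\End(B)$. It controls the genera of the components.

\begin{theorem}[Ekedahl \cite{Ek} for $m=0$; Re \cite{Re}]\label{thm-re}
If the Cartier operator of a smooth projective curve over $k$ has rank $m$, then the genus of the curve is at most $(m+1)\ell(\ell-1)/2+\ell m$. In particular it is at most $\ell^2(m+1)$.
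\end{theorem}

It follows that an operator of small rank, built from endomorphisms of small norm, involves only a small part of $X$.

\begin{lemma}\label{lem-sparse}
Assume that $\Car$ has rank at most $2q$ on $\Omega$. Let $x_1,\dots,x_d\in\End(B)$ satisfy $\sum\|x_j\|^2\leq N$, where $N\geq1$. Let $\xi$ be a $k$-linear combination of the operators $x_j$ on $\Omega$, of rank at most $q$. Then
$$\sum_{v:\ \xi\Omega_v\neq0}g_v\leq7N\ell^4q .$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm-re}, every set $Z$ of vertices satisfies
\begin{equation}\label{eq-set}
\sum_{v\in Z}g_v\leq\ell^2(|Z|+2q).
\end{equation}
Choose $Z$ with $|Z|\leq q$ such that $\xi\Omega$ projects injectively to $\bigoplus_{u\in Z}\Omega_u$. If $\xi\Omega_v\neq0$, then $\pi_vx_j\pi_u\neq0$ in $\End(B)$ for some $u\in Z$ and some $j$. For fixed $u$ and $j$,
$$\sum_v\Tr\big((\pi_vx_j\pi_u)^\dagger(\pi_vx_j\pi_u)\big)=\Tr(\pi_ux_j^\dagger x_j\pi_u)\leq2g_u\|x_j\|^2 ,$$
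and each non-zero $\pi_vx_j\pi_u$ contributes a positive integer on the left. So there are at most $2N\sum_{u\in Z}g_u\leq6N\ell^2q$ vertices with $\xi\Omega_v\neq0$. Now apply \eqref{eq-set} to the set of these vertices.
\end{proof}

\subsection{Components of pure type}
Let $P_\sigma\in L\otimes E$ be the primitive idempotent attached to $\sigma$. If $(x_j^*)$ is the dual basis of $(x_j)$ for the trace form, then $P_\sigma=\sum_jx_j\otimes\sigma(x_j^*)$. Hence $\Delta P_\sigma\in O\otimes O_E$. Put
$$P=\sum_{\sigma\in\Phi}P_\sigma,\qquad P'=\sum_{\sigma\in\Phi}P_{\bar\sigma}.$$
These idempotents satisfy $PP'=0$, and conjugation on either factor of $L\otimes E$ exchanges them. Since $\ell\nmid\Delta$, they lie in $O\otimes W$ and act on $H$ and $\Omega$. They are adjoint to each other for $\langle\ ,\ \rangle$, and the choice of $\ell$ gives
\begin{equation}\label{eq-cartier}
\Car\circ P=P'\circ\Car .
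\end{equation}

We call a vertex $v$ \emph{rational} if $g_v=0$, \emph{good} if $g_v>0$ and $\Omega_v\subset P\Omega$, and \emph{bad} otherwise. Let $h$ be the sum of the genera of the bad vertices.

\begin{lemma}\label{lem-bad}
One has $b\leq2q$ and $h\leq7N\ell^4q$. Every good vertex has $g_v\leq\ell^2$.
\end{lemma}

\begin{proof}
The idempotent $1-P$ has rank $q$ on the invariant differentials of $\Pic^0(\Xcal/R)$. On the special fiber, these form an extension of $Y\otimes k$ by $\Omega$, where $Y$ is the character group of the torus. Since $Y\otimes\Qbb$ is an $L$-module, $P$ and $P'$ have the same rank on $Y\otimes W$. Thus $1-P$ has rank at least $b/2$ there, and $b\leq2q$.

We also get $\dim(1-P)\Omega\leq q$. By \eqref{eq-cartier}, $\Car$ maps $P\Omega$ into $P'\Omega\subset(1-P)\Omega$, so it has rank at most $2q$. Lemma \ref{lem-sparse} with $\xi=1-P$ bounds $h$.

For good $v$ we have $\Car(\Omega_v)\subset\Omega_v\cap P'\Omega=0$, and Theorem \ref{thm-re} bounds $g_v$.
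\end{proof}

Being good is a condition modulo $\ell$. The size of $\ell$ turns it into an exact one.

\begin{lemma}\label{lem-commute}
If $v$ is good, then $\pi_v$ commutes with $P$ and $P'$ in $\End(B)\otimes E$. Moreover $H_v=\Omega_v\oplus P'H_v$.
\end{lemma}

\begin{proof}
Put $a=\pi_vP\pi_v$. It is the identity on $\Omega_v$. For $\gamma\in H_v$ and $\omega\in\Omega_v$ we have $\langle a\gamma,\omega\rangle=\langle\gamma,P'\omega\rangle=0$, so $aH_v=\Omega_v$. Therefore
$$y=\Delta^2(a-a^2)\in\End(J_v)\otimes O_E$$
kills $H_v$. In other words, its action on $H^1_{\mathrm{crys}}(J_v/W)$ is divisible by $\ell$. The characteristic polynomial $\sum_ic_it^{2g_v-i}$ of $y$ has coefficients in $O_E$ and can be computed on crystalline cohomology. Hence $c_i\in\lfrak^i$.

Under every embedding $E\to\Cbb$, the element $P$ becomes a sum of primitive idempotents of $L\otimes\Cbb$, and so a self-adjoint projector in $\End(B)\otimes\Cbb$. Thus $a$ is self-adjoint with spectrum in $[0,1]$, and the eigenvalues of $y$ lie in $[0,\Delta^2]$. Let $i$ be the largest index with $c_i\neq0$. Under each embedding, $c_i$ is up to sign the product of the $i$ non-zero eigenvalues. It follows that
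$$\ell^{2i}\leq|N_{E/\Qbb}(c_i)|\leq\Delta^{2i[E:\Qbb]} ,$$
and so $i=0$. Being nilpotent and self-adjoint, $y$ is zero.

Now $z=(1-\pi_v)P\pi_v$ satisfies $z^*z=a-a^2=0$. So $z=0$, and taking adjoints shows that $\pi_v$ commutes with $P$. Conjugating the coefficients gives the same for $P'$. Finally $PH_v=aH_v=\Omega_v$, and $P'H_v$ has the same dimension by adjunction.
\end{proof}

Let $\mu\in W(\Fbb_{\ell^2})$ be a root of unity of order $\ell^2-1$, and put
$$\zeta=\mu P+\mu^\ell P'+(1-P-P').$$
This element is fixed by Frobenius, so it lies in $O\otimes\Zbb_\ell$. By Lemma \ref{lem-commute}, its image in $\End(J)\otimes\Zbb_\ell$ has the following property.

\begin{itemize}
\item[$(*)$] $\zeta$ is a unit of $\End(J)\otimes\Zbb_\ell$ of finite order prime to $\ell$. For every good vertex $v$, it commutes with $\pi_v$ on $B[\ell^\infty]$, and acts by scalars on $\Omega_v$ and on $H_v/\Omega_v$. These two scalars are distinct, and neither depends on $v$.
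\end{itemize}

\section{Obstructions to smoothing}\label{sec-smoothing}

The remaining step is local. We use the notation of \S\ref{subsec-fiber} for any stable curve over $R$ with smooth generic fiber, with $\ell\geq5$.

\begin{proposition}\label{prop-count}
Let the vertices of positive genus be divided into good and bad ones, and let $h$ be the total genus of the bad ones. If some $\zeta$ satisfies $(*)$, then there are at most $9h+8b+1$ good vertices.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-effective}]
Each good vertex has genus at most $\ell^2$, so Proposition \ref{prop-count} gives
\begin{equation}\label{eq-genus}
g\leq b+h+\ell^2(9h+8b+1)\leq\ell^2(10h+9b+1).
\end{equation}
By Lemma \ref{lem-bad}, this is at most $\ell^2(70N\ell^4q+18q+1)\leq\ell^2+71N\ell^6q$.
\end{proof}

\subsection{Equations on the deformation space}
We attach to two good vertices a power series which vanishes at $\Xcal$.

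By \cite{DM}, the universal deformation ring of $X$ is $\Lambda=W[[t_e,s_j]]$, where $e$ runs through the edges of $\Gamma$ and the node $e$ has local equation $zz'=t_e$. The model $\Xcal$ gives a local homomorphism $\theta:\Lambda\to R$. Its generic fiber is smooth, so the valuation $l(e)$ of $\theta(t_e)$ is positive and finite.

Let $\Xcal'$ be a deformation of $X$ over an Artin local $W$-algebra with residue field $k$. The maximal torus of $\Pic^0(X)$ lifts uniquely to $\Pic^0(\Xcal')$, and the quotient $B(\Xcal')$ is an abelian scheme deforming $B$, cf. \cite[Chapter II, \S1]{FC}. If $t_e$ vanishes on $\Xcal'$, one may normalize along the node $e$. This changes $\Pic^0$ only by a torus, and leaves $B(\Xcal')$ unchanged.

Let $\Dcal$ be the universal deformation ring of $B$, without polarization, and let $\mfrak$ be its maximal ideal. The construction above gives a homomorphism $\Dcal\to\Lambda$. By the Serre-Tate theorem, $\Dcal$ is also the deformation ring of $B[\ell^\infty]$, so $\Aut(B[\ell^\infty])$ acts on it. An automorphism fixes a point of $\Dcal$ exactly when it lifts to the corresponding deformation.

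Let $G$ be the group generated by $\zeta$ and the involutions $\iota_v=1-2\pi_v$, for $v$ good. It is finite abelian of order prime to $\ell$. Choose a $G$-stable complement $Q$ of $\Omega$ in $H$.

Let $S$ be an Artin local $k$-algebra with residue field $k$ and $\mfrak_S^4=0$. Since $\ell\geq5$, the ideal $\mfrak_S$ has the divided powers $x^i/i!$ for $i<4$ and $0$ for $i\geq4$. For any deformation $B_S$ of $B$, the Dieudonn\'e crystal therefore gives an isomorphism
$$H^1_{\mathrm{dR}}(B_S/S)\cong H\otimes_kS,$$
functorial in $S$ and in the $\ell$-divisible group \cite{Mes,MM}. The Hodge filtration is the graph of a linear map $T:\Omega\to Q\otimes\mfrak_S$.

Take $S=\Dcal/(\ell,\mfrak^4)$. By functoriality, $G$ acts on the universal $T$ by conjugation. Let $u\neq v$ be good vertices, $\omega\in\Omega_u$ and $\eta\in\Omega_v$. By $(*)$, the element $\langle T\omega,\eta\rangle\in S$ transforms under $G$ by a character $\chi$ with
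$$\chi(\zeta)\neq1,\qquad\chi(\iota_u)=\chi(\iota_v)=-1,\qquad\chi(\iota_w)=1\ \text{ for good }w\neq u,v.$$
Regard $\chi$ as taking values in $W^\times$. Since $|G|$ is invertible, $\langle T\omega,\eta\rangle$ lifts to an element of $\Dcal$ transforming by $\chi$. Let $F=F_{\omega,\eta}$ be the image in $\Lambda$ of such a lift.

\begin{lemma}\label{lem-vanish}
\textup{(1)} $\theta(F)=0$.

\textup{(2)} Let $Z$ be a set of good or rational vertices containing exactly one of $u,v$. Then $F$ lies in the ideal generated by the $t_e$ for the edges $e$ joining $Z$ to its complement.
\end{lemma}

\begin{proof}
If $\gamma\in G$ has $\chi(\gamma)\neq1$, then $\chi(\gamma)-1$ is a unit of $W$. So $F$ vanishes on every deformation $\Xcal'$ such that $\gamma$ lifts to $B(\Xcal')[\ell^\infty]$.

The endomorphisms of $J$ act on $\Pic^0(\Xcal/R)$, and hence on its abelian quotient modulo every power of the maximal ideal of $R$. Thus $\zeta$ lifts, which proves (1).

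If the parameters in (2) vanish on $\Xcal'$, then normalizing these nodes separates $Z$ from its complement, and $B(\Xcal')$ splits accordingly. Thus the product of the $\iota_w$ over the good $w\in Z$ lifts. The value of $\chi$ on this product is $-1$.
\end{proof}

We also need the leading term of $F$. Consider a path $u=v_0,v_1,\dots,v_n=v$ of distinct vertices, with edges $e_1,\dots,e_n$ and $1\leq n\leq3$. If $n=3$, assume that $v_1$ and $v_2$ are rational. The node $e_i$ identifies $y_i\in C_{v_{i-1}}$ with $y_i'\in C_{v_i}$. Choose local coordinates $z_i,z_i'$ at these points. Over
$$S_n=k[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$$
we form the plumbing deformation of $X$, given by $z_iz_i'=t_i$ at $e_i$ and trivial elsewhere. The corresponding map $\Lambda\to S_n$ sends $t_{e_i}$ to a unit multiple of $t_i$, and the other $t_e$ to zero.

\begin{lemma}\label{lem-leading}
Assume that $\omega(y_1)\neq0$ and $\eta(y_n')\neq0$. There is a meromorphic differential $\nu$ on $C_{v_{n-1}}$, independent of $e_n$, $v$ and $\eta$, such that:
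\begin{itemize}
\item $\nu=\omega$ if $n=1$, and $\nu$ has polar divisor exactly $2y'_{n-1}$ if $n\geq2$;
\item the image of $F$ in $S_n$ is non-zero if and only if $\nu(y_n)\neq0$.
\end{itemize}
\end{lemma}

The canonical system of a curve of positive genus has no base point, so such $\omega$ and $\eta$ exist. We always choose them in this way. For $n\geq2$ the differential $\nu$ has $2g_{v_{n-1}}$ zeros, and so none if $v_{n-1}$ is rational. The lemma is proved after the proposition.

\subsection{The number of good components}

\begin{proof}[Proof of Proposition \ref{prop-count}]
We may assume that $\Gamma$ has an edge. Call a good vertex of valency one a \emph{tail}; loops count twice in the valency.

\emph{Step 1: no tail is adjacent to a good vertex.} Suppose that an edge $e$ joins a tail $u$ to a good vertex $v$. Lemma \ref{lem-vanish}(2) with $Z=\{u\}$ gives $F=t_eU$ for some $U\in\Lambda$. By Lemma \ref{lem-leading}, $U$ is a unit. Then $\theta(F)\neq0$, contrary to Lemma \ref{lem-vanish}(1).

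\emph{Step 2: a vertex $w$ carries at most $2g_w+1$ tails.} Fix one tail $u$ at $w$, with edge $e_1$, and fix $\omega$. Let $v$ be another tail at $w$, with edge $e_2$. Taking $Z=\{u\}$ and $Z=\{v\}$ gives $F=t_{e_1}t_{e_2}U$. Since $\theta(F)=0$, the element $U$ is not a unit, and so $F$ has image zero in $S_2$. By Lemma \ref{lem-leading}, $\nu$ vanishes at the point where $v$ is attached. As $\nu$ does not depend on $v$ and has $2g_w$ zeros, the claim follows.

Remove the tails and their edges from $\Gamma$. The resulting graph $\Gamma'$ is connected, with first Betti number $b$. By Steps 1 and 2 and stability, every vertex of $\Gamma'$ which is not bad has valency at least two in $\Gamma'$. Call it \emph{plain} if this valency is exactly two. A plain vertex is either good with no tail, or rational with exactly one tail.

\emph{Step 3: no path in $\Gamma'$ consists of three distinct plain vertices.} Suppose that $w_1,w_2,w_3$ is such a path, with edges $d_1,d_2$. Let $d_0$ be the other edge of $\Gamma'$ at $w_1$; it differs from $d_1$ and $d_2$. If $w_i$ is good, put $u_i=w_i$ and $\tau_i=1$. Otherwise let $u_i$ be its tail, and $\tau_i\in\Lambda$ the parameter of the edge joining them.

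Form $F$ for the pair $u_1,u_2$ and the path between them through $d_1$. Apply Lemma \ref{lem-vanish}(2) to $\{w_1,u_1\}$, to $\{w_2,u_2\}$, and to $\{u_i\}$ for those $i\in\{1,2\}$ for which $u_i$ is a tail. We get
$$F\in(t_{d_0},t_{d_1})\cap(t_{d_1},t_{d_2})\cap(\tau_1)\cap(\tau_2),$$
that is,
$$F=\tau_1\tau_2\,(t_{d_1}U+t_{d_0}t_{d_2}U'),\qquad U,U'\in\Lambda.$$
The path has at most three edges and its interior vertices are rational. So $U$ is a unit by Lemma \ref{lem-leading}. The equation $\theta(F)=0$ now gives
$$l(d_1)\geq l(d_0)+l(d_2)>l(d_2).$$
Reading $w_1,w_2,w_3$ in the opposite order gives $l(d_2)>l(d_1)$, a contradiction.

\emph{Step 4: counting.} Let $s$ be the number of vertices of $\Gamma'$ which are not plain. At most $h$ of them are bad, and the others have valency at least three. Summing valency minus two over all vertices of $\Gamma'$ gives $2b-2$. Hence at most $2b+h$ vertices have valency at least three, and $s\leq2b+2h$.

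If $s>0$, the plain vertices subdivide the edges of a graph with $s$ vertices and $s+b-1$ edges. By Step 3, each of these edges carries at most two of them. If $s=0$, then $\Gamma'$ is a cycle with at most two vertices, and $b=1$. In both cases $\Gamma'$ has at most $3s+2b\leq6h+8b$ vertices.

A vertex of $\Gamma'$ which is not bad accounts for at most one good vertex of $\Gamma$, namely itself or its tail. The bad vertices carry at most $3h$ tails by Step 2. The total is at most $9h+8b$.
\end{proof}

It remains to prove Lemma \ref{lem-leading}. We use the first-order variation of periods at a separating node.

\begin{theorem}[Fay \cite{Fay}; Yamada \cite{Yam}]\label{thm-fay}
Let $Y,Y'$ be nodal curves of compact type over a ring $S$, with smooth sections $y,y'$ and local coordinates $z,z'$ along them. Plumb them over $S[t]/(t^2)$ by $zz'=t$, and let $\kappa$ be the Kodaira-Spencer map of the Jacobian in the direction $\partial/\partial t$. For sections $\omega,\eta$ of the dualizing sheaves of $Y,Y'$ respectively,
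$$\langle\kappa(\omega),\eta\rangle=\pm\frac{\omega}{dz}(y)\,\frac{\eta}{dz'}(y').$$
\end{theorem}

The references treat smooth curves over $\Cbb$, and this case implies the general one. Indeed, both sides commute with base change, and the data (with finite jets of the coordinates) are parametrized by a smooth stack over $\Zbb$ in which the smooth curves are dense.

\begin{proof}[Proof of Lemma \ref{lem-leading}]
Normalize all nodes outside the path. Over $S_{n-1}=S_n/(t_n)$, normalize $e_n$ as well. Then $C_v\times S_{n-1}$ is one connected component, and another one, say $Y$, is the plumbing of $C_{v_0},\dots,C_{v_{n-1}}$.

Let $\tilde\omega=\omega+T\omega$, a section of the Hodge filtration over $S_{n-1}$. It does not depend on $e_n$, $v$ or $\eta$. The involution $\iota_v$ lifts over $S_{n-1}$, preserves $Q$ and fixes $\omega$. So it fixes $\tilde\omega$, and $\tilde\omega$ has no component on $C_v$.

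Over $S_{n-1}$ the factor $J_v$ is constant. Hence the functional $\langle\,\cdot\,,\eta\rangle$ kills the Hodge filtration, and it induces Serre duality with $\eta$ on $H^1(C_v,\Ocal)\otimes S_{n-1}$. In passing from $S_{n-1}$ to $S_n$, the Hodge filtration moves by $\pm t_n\kappa$. By Theorem \ref{thm-fay}, the image of $F$ in $S_n$ is therefore
\begin{equation}\label{eq-leading}
\langle T\omega,\eta\rangle=\pm t_n\langle\kappa(\tilde\omega),\eta\rangle
=\pm t_n\,\frac{\tilde\omega}{dz_n}(y_n)\,\frac{\eta}{dz_n'}(y_n').
\end{equation}
This proves the lemma for $n=1$.

Let $n=2$. Modulo $t_1$, the form $\tilde\omega$ on $Y$ equals $\omega$ on $C_u$ and zero on $C_{v_1}$. So $\tilde\omega=t_1\nu_1$ on $C_{v_1}\setminus\{y_1'\}$, with $\nu_1$ regular there. Write $\omega=a(z_1)dz_1$. Near the node we have
$$\tilde\omega=\big(z_1a(z_1)+t_1\psi(z_1,z_1')\big)\frac{dz_1}{z_1}$$
for some power series $\psi$. Substituting $z_1=t_1/z_1'$ and $dz_1/z_1=-dz_1'/z_1'$ gives
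$$\nu_1=-\Big(\frac{a(0)}{z_1'}+\psi(0,z_1')\Big)\frac{dz_1'}{z_1'} .$$
Since $a(0)\neq0$, this has a pole of order exactly two. Take $\nu=\nu_1$ and apply \eqref{eq-leading}.

Let $n=3$, so that $C_{v_1}$ and $C_{v_2}$ are rational. Modulo $t_1$, the form $\tilde\omega$ vanishes on the genus zero part of $Y$. Modulo $t_2$, it vanishes on $C_{v_2}$ and equals $t_1\nu_1$ on $C_{v_1}\setminus\{y_1'\}$. So $\tilde\omega=t_1t_2\nu$ on $C_{v_2}\setminus\{y_2'\}$, with $\nu$ regular there. Write $\nu_1=a_1(z_2)dz_2$ near $y_2$. Near the second node we have
$$\tilde\omega=t_1\big(z_2a_1(z_2)+t_2\psi_1(z_2,z_2')\big)\frac{dz_2}{z_2}.$$
Here $a_1(0)\neq0$, because $\nu_1$ has no zero. The same substitution shows that $\nu$ has a pole of order exactly two, and \eqref{eq-leading} concludes the proof.
\end{proof}

\subsection{Variant for a single endomorphism}

\begin{proof}[Proof of Theorem \ref{thm-endo}]
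Put $q=\rank(\alpha-\lambda\mid V)$. We may assume $q<g/3$. Then $\lambda$ is a root of multiplicity greater than $2g/3$ of a monic integral polynomial of degree $2g$. So it is an imaginary quadratic integer, and $D=|\lambda-\bar\lambda|^2\leq4\rho^2$. By Linnik's theorem there is a prime
$$\ell\equiv-1\pmod{4D\lceil\rho^2\rceil},\qquad\ell\leq\rho^{O(1)} .$$
This prime exceeds $\rho^2\geq4$ and is inert in $\Qbb(\lambda)$, and $\lambda\not\equiv\bar\lambda\pmod\ell$.

The Rosati adjoint is the adjoint for the Hodge inner product. Hence $\alpha^\dagger-\bar\lambda$ also has rank $q$ on $V$, and the eigenvalues of $\alpha^\dagger\alpha$ are at most $\rho^2$. Specialize to a number field and take the stable reduction at $\ell$, as in Section \ref{sec-reduction}. Ranks can only drop. So $\alpha-\lambda$ and $\alpha^\dagger-\bar\lambda$ have rank at most $q$ on $\Omega$ and on the differentials of the torus, and $\|\alpha\|\leq\rho$ on $B$.

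On the torus, $\alpha$ acts by an integral matrix. Its eigenspaces modulo $\ell$ for $\lambda$ and $\bar\lambda$ thus have equal dimension, and $b\leq2q$. On $\Omega$, the Cartier operator maps $\ker(\alpha-\lambda)$ into $\ker(\alpha-\bar\lambda)$, which has dimension at most $q$. So it has rank at most $2q$.

Call a vertex $v$ of positive genus good if both $\alpha-\lambda$ and $\alpha^\dagger-\bar\lambda$ kill $\Omega_v$, and bad otherwise. Two applications of Lemma \ref{lem-sparse} give $h\leq14(1+\rho^2)\ell^4q$. For good $v$, the Cartier operator kills $\Omega_v$, so $g_v\leq\ell^2$.

Let $v$ be good and $u\neq v$. The homomorphism $\phi=\pi_v\alpha\pi_u:J_u\to J_v$ has zero differential. So it is the composite of the Frobenius of $J_u$ with some homomorphism $\phi'$, and $\phi\phi^\dagger=\ell\phi'\phi'^\dagger$. If $\phi\neq0$, then $\|\phi\|^2\geq\ell>\rho^2$, which is impossible. The same holds for $\alpha^\dagger$. Therefore $\alpha$ commutes with $\pi_v$. It acts by $\lambda$ on $\Omega_v$ and, by duality, by $\bar\lambda$ on $H_v/\Omega_v$.

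The ring $\Zbb_\ell[\alpha]\subset\End(J)\otimes\Zbb_\ell$ is a finite product of complete local rings with finite residue fields. In each factor take the Teichm\"uller lift of the residue of $\alpha$, or $1$ if that residue is zero. This defines an element $\zeta$ satisfying $(*)$. By Proposition \ref{prop-count}, the inequality \eqref{eq-genus} holds. With the bounds on $b$, $h$ and $\ell$ above, it gives $g\leq\rho^{O(1)}(q+1)$.
\end{proof}

\end{document}
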